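\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Kondo insulators of fermionic atoms in optical superlattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fermionic atoms in an optical superlattice form an array of impurities joined by finite islands. Kondo screening has been predicted to win over magnetism when each island holds an odd number of atoms. We prove this for chains of any length, at any hybridization and impurity repulsion, as soon as an impurity couples unequally to its two islands. The spin and charge gaps are at least the overlap of two band gaps of {\em free} atoms, and impurity spin correlations decay exponentially. For equal couplings we obtain a gap above an explicit threshold in the exchange if the islands are more than half filled, and we show that both gaps close at the particle-hole symmetric point. The gap bound extends to two and three dimensions.
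\end{abstract}

\maketitle

Optical superlattices allow one to build impurity models whose conduction sea has only a few levels. Paredes, Tejedor and Cirac \cite{PTC} showed that fermionic atoms in such a potential realize an Anderson lattice, with deep ``supersites'' as impurities and short ``islands'' of normal sites between them. They predicted a parity effect in the number $N_c$ of atoms per island. For even $N_c$ the impurities form a Heisenberg magnet. For odd $N_c$ they are screened, on an energy scale linear in the Kondo exchange $J$. The evidence was a variational state, low-order perturbation theory and the diagonalization of nine sites. It does not decide whether a long chain has a gap, because neighboring impurities compete for the same island atom already at first order in $J$.

In this letter we prove a lower bound on the spin and charge gaps for odd $N_c$. The bound is explicit and independent of the length of the chain. It needs neither a small parameter nor particle-hole symmetry. It is positive whenever the tunneling out of a supersite differs between left and right, however slightly, and also in part of the mirror-symmetric Kondo regime. We then show that some such condition is necessary, extend the bound to higher dimensions, and derive a signature at finite temperature.

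We consider a ring of $M\ge2$ supersites with period $L\ge2$. The island to the right of supersite $s$ has sites $\ell=1,\dots,L-1$, and
\begin{eqnarray}
H&=&-t\sum_{s\sigma}\sum_{\ell=1}^{L-2}
\big(c^\dagger_{s\ell\sigma}c_{s,\ell+1,\sigma}+\mbox{h.c.}\big)
+U\sum_{s\ell}n_{s\ell\uparrow}n_{s\ell\downarrow}\nonumber\\
&&-\sum_{s\sigma}\big(V_Rf^\dagger_{s\sigma}c_{s1\sigma}
+V_Lf^\dagger_{s+1,\sigma}c_{s,L-1,\sigma}+\mbox{h.c.}\big)\nonumber\\
&&-\Delta\epsilon\sum_{s\sigma}n^f_{s\sigma}
+U_f\sum_sn^f_{s\uparrow}n^f_{s\downarrow},
\label{ham}
\end{eqnarray}
with $t,V_L,V_R>0$ and $U_f\ge0$. The model of Ref.~\cite{PTC} has $V_L=V_R=V$. Its Kondo regime is $U_f>\Delta\epsilon\gg t,V$, where $J=2V^2/\Delta\epsilon$ for large $U_f$. We first set $U=0$ and restore a small $U$ later.

One atom per supersite and $N_c=2n-1$ atoms per island, with $1\le n\le L-1$, amount to $K=nM$ atoms of each spin. We close the ring with the closed-shell sign, $f_{M+1}=(-1)^{K+1}f_1$. Let $E(N,N')$ be the lowest energy with $N$ up and $N'$ down atoms. The spin and charge gaps are
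\begin{eqnarray}
\Delta_s&=&E(K+1,K-1)-E(K,K),\nonumber\\
\Delta_c&=&E(K+1,K)+E(K-1,K)-2E(K,K).\nonumber
\end{eqnarray}

Related models have been studied in three ways. 1) For one or a few impurities in a finite box, the parity effect is well understood \cite{Thimm,Schwabe}. For one impurity the ground-state spin is known at all couplings \cite{Kaul}. 2) Periodic chains have been studied numerically \cite{Paiva,Zhang}. The closest work is that of Zhang {\em et al.} \cite{Zhang} on half-filled chains with one repulsive site and an odd number of free sites per cell. They find a metal at the particle-hole symmetric point and an insulator away from it. 3) Rigorous work on Anderson lattices has given the inequality $\Delta_c\ge\Delta_s$ in the particle-hole symmetric case \cite{Tian}, and exact ground states for specially matched parameters \cite{exact}. General proofs of a size-independent gap require weak interactions \cite{DRS}, nearly decoupled cells \cite{Yarotsky}, or a finite-size certificate \cite{Grover2}. Grover recently bounded the charge gap of the Hubbard model with strong repulsion on every site \cite{Grover}, a setting in which spin excitations may remain gapless. We know of no earlier bound on the spin gap of (\ref{ham}) that is uniform in $M$ and holds at all couplings.

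{\em The common gap}. An isolated island has levels $\epsilon_m=-2t\cos k_m$ and orbitals $\varphi_m(\ell)=\sqrt{2/L}\sin k_m\ell$, where $k_m=\pi m/L$ and $m=1,\dots,L-1$. Level $m$ couples to the two adjacent supersites with amplitudes $r_m=-V_R\varphi_m(1)$ and $l_m=-V_L\varphi_m(L-1)$. An atom on a supersite has energy
\begin{equation}
v_-=-\Delta\epsilon\qquad\mbox{or}\qquad v_+=U_f-\Delta\epsilon,
\end{equation}
according to whether the opposite spin is absent or present.

Let $\epsilon_{n-1}<\mu<\epsilon_{n+1}$, with the convention $\epsilon_0=-\infty$, $\epsilon_L=\infty$. Put $q_n=0$, and $q_m=(\epsilon_m-\epsilon_n)/(\epsilon_m-\mu)>0$ for $m\neq n$. Define
\begin{eqnarray}
D(\mu,v)&=&(v-\mu)(\mu-\epsilon_n)+\sum_m(r_m^2+l_m^2)(1-q_m)\nonumber\\
&&-\,2|r_nl_n|\prod_{m\ne n}q_m .
\label{D}
\end{eqnarray}
Each $q_m$ with $m\neq n$ is log-convex in $\mu$. Hence $D$ is strictly concave in $\mu$. It tends to $-\infty$ at both ends of the interval, and
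\begin{equation}
D(\epsilon_n,v)=(|r_n|-|l_n|)^2=\frac{2\sin^2k_n}{L}(V_R-V_L)^2\equiv\delta^2 .
\label{delta}
\end{equation}
So $D$ has two roots, possibly equal, which enclose $\epsilon_n$. We will see that they are the edges of the $n$th band gap of free atoms with supersite level $v$.

Let $\mu_+$ be the upper root for $v=v_-$, and $\mu_-$ the lower root for $v=v_+$. Since $\partial_vD=\mu-\epsilon_n$,
\begin{equation}
D(\mu,v)>0\quad\mbox{if}\quad
\begin{cases}\epsilon_n<\mu<\mu_+,& v\ge v_-,\\
\mu_-<\mu<\epsilon_n,& v\le v_+ .\end{cases}
\label{pos}
\end{equation}
Thus $(\mu_-,\mu_+)$ is the gap common to the two free chains. Our main result is that {\em the common gap survives the interaction}. If $\mu_-<\mu_+$, then for all $M,N,N'$ and all $\mu,\mu'\in[\mu_-,\mu_+]$,
\begin{equation}
E(N,N')\ge E(K,K)+\mu(N-K)+\mu'(N'-K).
\label{main}
\end{equation}
In particular,
\begin{equation}
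\Delta_s,\ \Delta_c\ \ge\ \Delta_K\equiv\mu_+-\mu_- .
\label{gap}
\end{equation}
By (\ref{delta}), $\Delta_K>0$ whenever $V_L\ne V_R$. For $L=2$, for example,
\begin{equation}
2\Delta_K=\sqrt{v_-^2+4\delta^2}+\sqrt{v_+^2+4\delta^2}-U_f ,
\end{equation}
with $\delta=|V_R-V_L|$.

If one spin species were frozen, the other would move in a binary alloy. Equation (\ref{main}) is therefore a many-body version of the Saxon--Hutner theorem, by which a gap common to two Kronig--Penney crystals is a gap of all their alloys \cite{SH}. Here the alloy fluctuates in imaginary time. As in the inequalities of Vafa and Witten \cite{VW}, we prove a one-atom bound in every background and then average over backgrounds with positive weights. The new ingredient is the one-atom bound. Perturbation theory cannot supply it, because the fluctuations, of size $U_f$, may be far larger than the gap.

{\em One atom in a fluctuating potential}. Let $h(\tau)$ be the one-body part of (\ref{ham}), with either closing sign, in which supersite $s$ has a piecewise constant, $\beta$-periodic level $v_s(\tau)$. Let $\Lambda$ be the number of sites. Denote by $x_1,\dots,x_\Lambda$ the eigenvalues of $\Phi={\cal T}\exp(-\int_0^\beta h\,d\tau)$, in order of decreasing modulus. We claim that if $\mu\ne\epsilon_n$ and $D(\mu,v_s(\tau))>0$ for all $s$ and $\tau$, then
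\begin{equation}
|x_K|>e^{-\beta\mu}>|x_{K+1}| .
\label{split}
\end{equation}

Suppose first that some $|x_j|=e^{-\beta\mu}$. With $z=\mu-\partial_\tau$, the equation $z\psi=h(\tau)\psi$ then has a nonzero solution that is periodic up to a phase. Its amplitudes $f_s$ on the supersites and $a_{sm}$ on the island levels obey
\begin{eqnarray}
(z-\epsilon_m)a_{sm}&=&r_mf_s+l_mf_{s+1},\label{eqa}\\
(z-v_s)f_s&=&\sum_m(r_ma_{sm}+l_ma_{s-1,m}).\label{eqf}
\end{eqnarray}
On bounded functions $(z-\epsilon_m)^{-1}=P_m/(\mu-\epsilon_m)$, where
\begin{equation}
(P_mg)(\tau)=\int_0^\infty dy\,e^{-y}\,g\Big(\tau+\frac{y}{\mu-\epsilon_m}\Big).
\end{equation}
Each $P_m$ is an average, so it cannot increase $\sup|g|$.

The key step is to write $f_s=(z-\epsilon_n)u_s$ and work with the bounded function $u_s$. We need two identities,
\begin{eqnarray}
\frac{z-\epsilon_n}{z-\epsilon_m}&=&1-q_mP_m,\label{id1}\\
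(z-\epsilon_n)\sum_m\frac{r_ml_m}{z-\epsilon_m}&=&r_nl_n\prod_{m\ne n}q_mP_m .\label{id2}
\end{eqnarray}
The first is immediate. In the second, the sum is $V_LV_R$ times the end-to-end Green function of an open chain. By Cramer's rule it equals a constant divided by $\prod_m(z-\epsilon_m)$, and the residue at $\epsilon_n$ fixes the constant. Eliminating $a_{sm}$ from (\ref{eqf}) now gives
\begin{eqnarray}
\ddot u_s-(2\mu-\epsilon_n-v_s)\dot u_s&=&(v_s-\mu)(\mu-\epsilon_n)u_s\nonumber\\
&&\hspace{-2.9cm}+\sum_m(r_m^2+l_m^2)(1-q_mP_m)u_s\nonumber\\
&&\hspace{-2.9cm}+\,r_nl_n\Big(\prod_{m\ne n}q_mP_m\Big)(u_{s+1}+u_{s-1}).
\label{equ}
\end{eqnarray}

This equation obeys a maximum principle. The function $|u_s(\tau)|$ is continuous and periodic, so it attains its maximum $Y$ at some $(s,\tau)$. Choose the overall phase so that $u_s(\tau)=Y$ there. The derivative $\dot u_s=(\mu-\epsilon_n)u_s-f_s$ is continuous and piecewise smooth. At the maximum, therefore, ${\rm Re}\,\dot u_s=0$ and ${\rm Re}\,\ddot u_s\le0$, with limits taken from the right if $v_s$ jumps. The real part of the left side of (\ref{equ}) is at most zero. That of the right side is at least $D(\mu,v_s)Y$. Hence $Y=0$, so $f=0$, and $a=0$ by (\ref{eqa}). This contradicts $\psi\ne0$.

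It remains to count the eigenvalues outside the circle $|x|=e^{-\beta\mu}$. Since $D$ is linear in $v$, we can deform $v_s(\tau)$ to a constant $v$ while keeping $D>0$, and no eigenvalue crosses the circle. The count is then the number of levels of the static $h$ below $\mu$. This is the number of island levels below $\mu$ plus the number of negative eigenvalues of $\Sigma$, the Schur complement of $h-\mu$ on the supersites. The matrix $(\mu-\epsilon_n)\Sigma$ is the right side of (\ref{equ}) with $P_m=1$. It is diagonally dominant, hence positive definite. The count is therefore $nM+0$ for $\mu>\epsilon_n$, and $(n-1)M+M$ for $\mu<\epsilon_n$. This proves (\ref{split}).

For the infinite chain, $D$ is the minimum of $(\mu-\epsilon_n)\Sigma$ over the quasimomentum. The roots of $D$ are thus band edges, as stated above.

{\em Many atoms}. For $N$ free fermions evolving with $h(\tau)$, the trace of the propagator is the elementary symmetric polynomial $e_N(x)$. Equation (\ref{split}) implies
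\begin{equation}
|e_N|\le2^\Lambda|x_1\cdots x_N|\le2^\Lambda e^{-\beta\mu(N-K)}|x_1\cdots x_K|
\label{eN}
\end{equation}
for $N$ on either side of $K$.

Let $H_b$ be (\ref{ham}) for two species of hard-core bosons, with all hopping amplitudes negative, and let $E_b$ be its lowest energies. Replacing a wave function by its modulus shows that $E\ge E_b$. By the Jordan--Wigner transformation, $N$ bosons of one species are equivalent to $N$ fermions with closing sign $(-1)^{N+1}$. In particular $E(K,K)=E_b(K,K)$.

Expand $e^{-\beta H_b}$ in the hopping of the down atoms, as in world-line Monte Carlo \cite{Hirsch}. Each history $\omega$ of the $N'$ down atoms has a weight $dp(\omega)\ge0$ that does not depend on $N$. In that history the up atoms see the levels $v_s(\tau)=v_-+U_fn^f_{s\downarrow}(\tau)$. Their propagator $W^{(N)}_\omega$ has nonnegative entries in the occupation basis. Its trace is $e_N(x)$, where $\Phi$ is taken with closing sign $(-1)^{N+1}$. By (\ref{pos}), the bound (\ref{eN}) holds for every $\omega$ and every $\mu\ne\epsilon_n$ in $(\mu_-,\mu_+)$.

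The product $x_1\cdots x_K$ is an eigenvalue of the $K$-fermion propagator built from the same $\Phi$. Expanding in the hopping shows that the entries of this matrix are bounded in modulus by those of $W^{(K)}_\omega$. So $|x_1\cdots x_K|$ is at most the sum of all entries of $W^{(K)}_\omega$. The integral of that sum over closed histories is at most the sum of all entries of $e^{-\beta H_b}$ in the sector $(K,N')$. This in turn is at most $4^\Lambda e^{-\beta E_b(K,N')}$. Therefore
\begin{eqnarray}
e^{-\beta E_b(N,N')}&\le&\int dp(\omega)\,{\rm tr}\,W^{(N)}_\omega\nonumber\\
&\le&8^\Lambda e^{-\beta\mu(N-K)}e^{-\beta E_b(K,N')} .
\end{eqnarray}
As $\beta\to\infty$ at fixed size the factor $8^\Lambda$ drops out, and
\begin{equation}
E_b(N,N')\ge E_b(K,N')+\mu(N-K).
\label{one}
\end{equation}
By continuity this holds on all of $[\mu_-,\mu_+]$. Applying it to each spin in turn proves (\ref{main}).

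{\em Interacting islands}. A repulsion $U$ adds a potential $w(\tau)$ on the normal sites, with $|w|\le|U|$. Let $Y'$ be the maximum over $s$ and $\tau$ of the norm $\|a_s\|$ of an island amplitude. Then
\[
a_{sm}=(1-q_mP_m)(r_mu_s+l_mu_{s+1})+b_{sm},
\]
with $|b_{sm}|\le|U|Y'/|\mu-\epsilon_m|$. Equation (\ref{equ}) acquires the term $\sum_m(r_mb_{sm}+l_mb_{s-1,m})$. Put $\kappa^2=\sum_m(\mu-\epsilon_m)^{-2}$, $\bar V=V_L+V_R$, $\bar q=\max_mq_m$ and $D_*=\min_\pm D(\mu,v_\pm)$. The maximum principle and the formula for $a_{sm}$ give
\[
D_*Y\le\bar V\kappa|U|Y',\qquad Y'\le(1+\bar q)\bar VY+\kappa|U|Y' .
\]
These force $Y=Y'=0$ if
\begin{equation}
\kappa|U|\,\big[1+(1+\bar q)\bar V^2/D_*\big]<1 .
\label{Ubound}
\end{equation}
Deforming $w$ to zero gives the count as before. Hence (\ref{main}) holds for all $\mu,\mu'$ in the common gap that satisfy (\ref{Ubound}). This condition does not involve $M$, so both gaps stay open for small $U$. A weak trap or disorder on the islands can be included in $w$ in the same way.

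{\em Strong coupling regime}. Consider the mirror-symmetric model, $V_L=V_R=V$. Write $\mu=-2t\cos k$ and $\theta=Lk-\pi n$. The island Green function equals $\sin(k-\theta)/(t\sin\theta)$ at an end site and $\pm\sin k/(t\sin\theta)$ between the two ends. Hence, for $|\theta|<\pi$,
\begin{equation}
D=(\mu-\epsilon_n)\Big[v-\Big(1-\frac{V^2}{t^2}\Big)\mu-\frac{2V^2}{t}\sin k\,\tan\frac\theta2\Big].
\label{Dsym}
\end{equation}
One root is $\epsilon_n$, and the slope there determines on which side the other root lies. It follows that $\Delta_K>0$ exactly when $\epsilon_n(1-V^2/t^2)$ lies outside $[v_-,v_+]$. For islands that are more than half filled ($\epsilon_n>0$), this happens for every $U_f$ once
\begin{equation}
J\equiv\frac{2V^2}{\Delta\epsilon}>2t^2\Big(\frac1{\epsilon_n}+\frac1{\Delta\epsilon}\Big).
\label{thr}
\end{equation}
For $L=4$, $N_c=5$ and $\Delta\epsilon\gg t$, the threshold is only $J=\sqrt2\,t$.

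{\em Weak coupling regime}. Now let $V_L\neq V_R$ both be small, with $v_-<\epsilon_n<v_+$. Near $\epsilon_n$ the slope of $D$ is $v-\epsilon_n+O(\bar V^2)$. To leading order,
\begin{equation}
\Delta_K\simeq\delta^2\Big[\frac1{\epsilon_n-v_-}+\frac1{v_+-\epsilon_n}\Big].
\label{weak}
\end{equation}
For $U_f\gg\Delta\epsilon\gg t$ this is $(\sqrt{J_R}-\sqrt{J_L})^2\sin^2k_n/L$, with $J_{L,R}=2V_{L,R}^2/\Delta\epsilon$. It has the scale $J/L$ predicted in Ref.~\cite{PTC}, now for the infinite chain. As $V_L\to0$ the chain falls into independent Kondo boxes. Their singlet-triplet splitting at this order is twice (\ref{weak}), so in that limit the bound misses only a factor of two.

{\em $N_c$ odd}. If $\Delta_K>0$, the ground state $|\Psi\rangle$ of $2K$ atoms is a singlet by (\ref{gap}). It is unique by the Perron--Frobenius theorem for $H_b$. Let $S^z_s$ be the spin of supersite $s$. The state $S^z_s|\Psi\rangle$ has total spin one, so its excitation energies are at least $\Delta_K$. The local susceptibility therefore obeys $\chi\le1/(2\Delta_K)$. With the usual definition $T_K=1/(4\chi)$, we obtain $T_K\ge\Delta_K/2$.

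Magnetic order is excluded by the argument of Hastings and Koma \cite{HK}, which needs the gap only on these states. Since $H$ is real, $\langle S^z_s(y)S^z_{s'}\rangle=\int e^{-iEy}d\nu(E)$ at real time $y$, where $\nu$ is real, has total variation at most $1/4$, and is supported on $E\ge\Delta_K$. Thus
\[
\int{\rm erf}\Big(\frac{Ey_0}2\Big)d\nu=\frac i{2\pi}\int\frac{dy}y\,e^{-y^2/y_0^2}\langle[S^z_s(y),S^z_{s'}]\rangle .
\]
At distance $R$, the Lieb--Robinson bound \cite{HK} limits the commutator to $c\,e^{-R}(e^{c'|y|}-1)$, with $c$ and $c'$ independent of $M$. Choose $y_0^2=R/(c'\Delta_K)$. Use this bound for $|y|<R/2c'$ and the trivial bound $1/2$ elsewhere. Since $1-{\rm erf}(x)\le e^{-x^2}$,
\begin{equation}
|\langle{\bf S}_s\cdot{\bf S}_{s'}\rangle|\le Ce^{-R/\xi},\qquad
\frac1\xi=\min\Big(\frac12,\frac{\Delta_K}{4c'}\Big),
\end{equation}
with $C$ independent of $M$ and $R$.

{\em $N_c$ even}. Here the number of atoms of each spin per cell is half-integer. The Lieb--Schultz--Mattis theorem for fermions \cite{YOA} then gives a second state within $O(1/M)$ of the ground energy, at every coupling and for any $V_L/V_R$. At weak coupling and fixed $M$, the spin splittings start only at order $J^2/t$ \cite{PTC}. The gap (\ref{weak}) is therefore a parity effect, and asymmetry alone does not produce it.

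{\em Open chains and mirror symmetry}. Take $M$ supersites between $M+1$ islands, with $U=0$, and now let $K=n(M+1)$. There is no closing bond, so $E=E_b$. Equation (\ref{equ}) holds with $u_0=u_{M+1}=0$. Apply the maximum principle to $|u_s|/\sin[\pi s/(M+1)]$. This replaces the factor $2$ in (\ref{D}) by $2\cos[\pi/(M+1)]$. Call the resulting function $D_M$. It exceeds $D$, and it is positive at $\epsilon_n$ even for $V_L=V_R$, where
\[
D_M(\epsilon_n,v)=\delta_M^2=4r_n^2\sin^2\frac{\pi}{2(M+1)} .
\]
The Schur complement now gives the count $K$ for $\mu>\epsilon_n$, and $K-1$ for $\mu<\epsilon_n$. Equation (\ref{one}) holds on each side with the corresponding count. Letting $\mu\to\epsilon_n$ from both sides yields the exact relation
\begin{equation}
E(K,N')-E(K-1,N')=\epsilon_n\quad\mbox{for all }N' .
\label{pin}
\end{equation}
Both $\Delta_s$ and $\Delta_c$ then equal $E(K+1,K)-E(K,K)-\epsilon_n$. So {\em the spin and charge gaps coincide at all couplings}. For $V_L=V_R$, the upper root of $D_M(\mu,v_-)$ bounds them below by a positive constant times $M^{-2}$.

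This lower bound cannot always be replaced by a constant. Take $V_L=V_R$, half filling ($L=2n$, $\epsilon_n=0$) and $U_f=2\Delta\epsilon$. Then $\Lambda=2K-1$, and particle-hole symmetry gives $E(K-2,K)=E(K+1,K-1)$. Together with (\ref{pin}), this puts the lowest states of both sectors $(K+1,K)$ and $(K-2,K)$ at energy $\Delta_s$ above $|\Psi\rangle$, the ground state of the sector $(K,K)$.

The $M\times(M+1)$ matrix that couples the supersites to level $n$ has a null vector, and its smallest nonzero singular value is $\delta_M$. There are therefore orthonormal spin-up island modes $A_0$, $A_1$ and a normalized supersite mode $F$ with
\[
[H,A_0^\dagger]=0,\qquad[H,A_1^\dagger]=\delta_MF^\dagger .
\]
Since $\Delta_s>0$, the mode $A_0$ is occupied in $|\Psi\rangle$. Hence one of $A_1^\dagger|\Psi\rangle$ and $A_1A_0|\Psi\rangle$ has squared norm at least $1/2$. By the commutators, its mean excitation energy is at most $\sqrt2\,\delta_M$. Thus, for every $U_f$,
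\begin{equation}
\Delta_s=\Delta_c\le\frac{2\pi V}{\sqrt L\,(M+1)} .
\label{close}
\end{equation}
This proves the closing of the gaps seen numerically in Ref.~\cite{Zhang}. For large $U_f$ the point lies in the Kondo regime, so odd $N_c$ alone does not guarantee a Kondo gap.

Two questions remain open. First, for $V_L=V_R$ at weak coupling and $U_f\ne2\Delta\epsilon$, we prove only the $M^{-2}$ bound, although the numerics of Ref.~\cite{Zhang} suggest a finite gap. The same limitation applies at any $J$ to half-filled mirror-symmetric chains, such as the example $L=4$, $N_c=3$ of Ref.~\cite{PTC}. Second, our bounds do not cover singlet excitations at fixed atom number.

{\em Two and three dimensions}. Place $M$ supersites on a periodic $d$-dimensional cubic lattice. Put an island on every bond, attached by $V_R$ and $V_L$ along each axis as in (\ref{ham}), and set $U=0$. For $d=L=2$ this is the CuO$_2$ lattice without oxygen repulsion, simulated at half filling in Ref.~\cite{Costa}. Multiply the last two terms of (\ref{D}) by $d$ and define $\mu_\pm$ as before. We show that, with $K=ndM$ atoms of each spin,
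\begin{equation}
\Delta_s,\ \Delta_c\ \ge\ \mu_+-\epsilon_n .
\label{gapd}
\end{equation}
The right side is again positive whenever $V_L\ne V_R$. In the Kondo regime this filling leaves one hole per impurity in level $n$.

Assume $V_L\ne V_R$. Equal couplings follow by continuity at fixed $M$. Level $n$ contains $(d-1)M$ modes that couple to no supersite. They are free and have energy $\epsilon_n$. Set them aside, and write $E'$ for the energies of the remaining system. The maximum principle is unchanged. For the remaining system it gives (\ref{split}) and (\ref{eN}) with $K'=K-(d-1)M$ in place of $K$.

World-line weights are no longer positive, so we use a spin-dependent shift of the interaction, as in Ref.~\cite{Rubtsov}:
\begin{equation}
H=H_0-U_f\sum_sn^f_{s\uparrow}(1-n^f_{s\downarrow}).
\end{equation}
Here $H_0$ is free, with supersite level $v_+$ for up atoms and $v_-$ for down atoms. The Dyson series of $e^{-\beta H}$ in the last term has positive coefficients. Each vertex is the limit of $e^{-\lambda}\exp(\lambda n^f_{s\uparrow}-\lambda n^f_{s\downarrow})$ as $\lambda\to\infty$, and this exponential is a limit of short potential pulses. Up to positive factors, each term of the trace in the sector $(N,N')$ is therefore a limit of products $e^\uparrow_Ne^\downarrow_{N'}$. In these products up atoms always see $v\le v_+$ and down atoms always see $v\ge v_-$. These are the two cases of (\ref{pos}), which allow arbitrarily strong pulses. Hence
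\begin{eqnarray*}
|x^\uparrow_{K'}|\ge e^{-\beta\mu_-},&\quad&|x^\uparrow_{K'+1}|\le e^{-\beta\epsilon_n},\\
|x^\downarrow_{K'}|\ge e^{-\beta\epsilon_n},&\quad&|x^\downarrow_{K'+1}|\le e^{-\beta\mu_+}.
\end{eqnarray*}

For either spin, $X=x_1\cdots x_{K'}$ is real. It varies continuously and never vanishes as the potential is deformed to a constant, so $X>0$. Every other term of $e_{K'}$ is smaller by a factor exponential in $\beta$, uniformly in the potential. For large $\beta$ we thus have $e_{K'}\ge X/2$, and (\ref{eN}) becomes
\[
|e_N|\le2^{\Lambda+1}e^{-\beta\mu(N-K')}e_{K'} .
\]
This inequality is homogeneous, so it survives the limits above. Summing the Dyson series and letting $\beta\to\infty$ gives
\[
E'(N,N')\ge E'(K',K')+\mu(N-K')+\mu'(N'-K')
\]
for $\mu\in[\mu_-,\epsilon_n]$ and $\mu'\in[\epsilon_n,\mu_+]$.

Now restore the free modes and measure one-atom energies from $\epsilon_n$. The choice $\mu=\mu'=\epsilon_n$ shows that $E(K,K)$ is the global minimum. A state with $K+1$ down atoms has at least $K'+1$ of them outside the free modes. The choice $\mu=\epsilon_n$, $\mu'=\mu_+$ then proves (\ref{gapd}). For $d=1$ there are no free modes, and we recover (\ref{gap}) for either closing sign.

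{\em Experimental observation}. The asymmetry can be set by the relative phases of the Fourier components of the superlattice. This also distorts the islands. The proof of (\ref{main}) allows for that, since it uses only that an island is an open nearest-neighbor chain. In general, a sufficient condition for a gap is $|r_n|\ne|l_n|$.

The gap appears as a plateau in spin-resolved density profiles. Consider the open chain with $U=0$ at temperature $T=1/\beta$. Let $\mu_\uparrow$ lie in the common gap, at distance $g$ from its nearer edge. The grand-canonical weight of each down history is nonnegative. In that history the mean number of up atoms is $\sum_jy_j/(1+y_j)$, with $y_j=e^{\beta\mu_\uparrow}x_j$. By the counts above, $|y_j|\ge e^{\beta g}$ for $j<K$ and $|y_j|\le e^{-\beta g}$ for $j>K$. Hence
\begin{equation}
|\langle N_\uparrow\rangle-K|\le1+\frac{\Lambda}{e^{g/T}-1},
\end{equation}
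and likewise for down atoms. Bulk deviations of both density and magnetization are thus thermally activated, with an energy scale that can be read off the free band structure.

In conclusion, we have proved that an optical superlattice with an odd number of atoms per island is a Kondo insulator whenever two free band structures share a gap. These are the band structures an atom sees with and without a partner on every supersite. Any left-right asymmetry of the hybridization meets this condition, at any strength of the impurity repulsion. With mirror symmetry the gap is open above the threshold (\ref{thr}), and it closes at the particle-hole symmetric point.

\begin{thebibliography}{99}
\bibitem{PTC} B. Paredes, C. Tejedor, and J. I. Cirac, arXiv:cond-mat/0306497.
\bibitem{Thimm} W. B. Thimm, J. Kroha, and J. von Delft, Phys. Rev. Lett. {\bf 82}, 2143 (1999).
\bibitem{Schwabe} A. Schwabe, D. G\"utersloh, and M. Potthoff, Phys. Rev. Lett. {\bf 109}, 257202 (2012).
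\bibitem{Kaul} R. K. Kaul, G. Zar\'and, S. Chandrasekharan, D. Ullmo, and H. U. Baranger, Phys. Rev. Lett. {\bf 96}, 176802 (2006).
\bibitem{Paiva} T. Paiva and R. R. dos Santos, Phys. Rev. B {\bf 58}, 9607 (1998).
\bibitem{Zhang} L.-L. Zhang, J. Huang, C.-B. Duan, and W.-Z. Wang, Chin. Phys. B {\bf 24}, 077101 (2015).
\bibitem{Tian} G.-S. Tian, Phys. Rev. B {\bf 58}, 7612 (1998).
\bibitem{exact} U. Brandt and A. Giesekus, Phys. Rev. Lett. {\bf 68}, 2648 (1992); Z. Gul\'acsi and D. Vollhardt, Phys. Rev. Lett. {\bf 91}, 186401 (2003).
\bibitem{DRS} W. De Roeck and M. Salmhofer, arXiv:1712.00977.
\bibitem{Yarotsky} D. A. Yarotsky, Commun. Math. Phys. {\bf 261}, 799 (2006).
\bibitem{Grover2} T. Grover, arXiv:2611.07400, extending OpenAI, {\em The periodic spin-one Haldane gap} (preprint, 2026).
\bibitem{Grover} T. Grover, arXiv:2612.19847.
\bibitem{SH} D. S. Saxon and R. A. Hutner, Philips Res. Rep. {\bf 4}, 81 (1949); J. M. Luttinger, Philips Res. Rep. {\bf 6}, 303 (1951). The alloy analogy is due to J. Hubbard, Proc. R. Soc. London A {\bf 281}, 401 (1964).
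\bibitem{VW} C. Vafa and E. Witten, Nucl. Phys. B {\bf 234}, 173 (1984).
\bibitem{Hirsch} J. E. Hirsch, R. L. Sugar, D. J. Scalapino, and R. Blankenbecler, Phys. Rev. B {\bf 26}, 5033 (1982).
\bibitem{HK} M. B. Hastings and T. Koma, Commun. Math. Phys. {\bf 265}, 781 (2006).
\bibitem{YOA} M. Yamanaka, M. Oshikawa, and I. Affleck, Phys. Rev. Lett. {\bf 79}, 1110 (1997).
\bibitem{Costa} N. C. Costa, T. Mendes-Santos, T. Paiva, R. R. dos Santos, and R. T. Scalettar, arXiv:1610.03566.
\bibitem{Rubtsov} A. N. Rubtsov, V. V. Savkin, and A. I. Lichtenstein, Phys. Rev. B {\bf 72}, 035122 (2005).
\end{thebibliography}

\end{document}
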